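\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Rule}{Threshold Rule}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Xmax}{X_{\max}}
\newcommand{\Xmin}{X_{\min}}

\title{The Exact Privacy Cost of Selecting the Best Run}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A differentially private algorithm is often run a fixed or random number of times, with only the best-scoring run published. We determine the exact worst-case privacy of this procedure for every $f$-differential privacy guarantee of a single run and every finite-mean distribution of the number of runs. The worst case is the value of the best monotone test on two statistics: the largest and the smallest likelihood ratio among the runs. When the number of runs is fixed, binomial, Poisson, geometric, or logarithmic, this value is one explicit integral.
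\end{abstract}

\section{Introduction}\label{sec:intro}
Differentially private algorithms are seldom run only once. A practitioner who trains a model with noisy gradient descent (Abadi et al., 2016) tries many hyperparameter settings and keeps the best result, and this choice can itself leak the training data (Papernot and Steinke, 2022). The usual safeguard, due to Liu and Talwar (2019), is \emph{private selection}: run a private mechanism a random number of times and publish only the output with the highest score. It was used, for example, in the release of Israel's registry of live births (Hod and Canetti, 2024).

When every run is published, the privacy cost is known exactly (Kairouz, Oh, and Viswanath, 2015; Dong, Roth, and Su, 2022). When only the best run is published, the literature offers upper bounds, with matching examples in special cases. Xiang et al.\ (2026) pose the tightness of these bounds as an open problem. They improve the bounds for Gaussian noise, but a gap to their strongest attacks remains. They attribute it in part to the difficulty of finding the worst score function.

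This paper finds the worst score function and the exact privacy cost. We take as given the privacy guarantee of one run and the distribution of the number of runs. For each $\varepsilon\ge0$, we compute the smallest $\delta$ such that selection is $(\varepsilon,\delta)$-differentially private for every mechanism and every score.

Theorem \ref{thm1} reduces this problem to a test on the two most extreme runs. The worst score is V-shaped in the likelihood ratio: it ranks strong evidence for either of two neighboring datasets above weak evidence. The winner is then the run with the largest or the smallest likelihood ratio, and its victory reveals that nothing more extreme occurred on the other side.

Theorem \ref{thm2} solves the reduced problem for the distributions used in practice. The answer is one integral, which becomes elementary in several cases:
\begin{itemize}
\item Publishing the better of two runs is, in the worst case, exactly as costly as publishing both. Publishing the best of $k$ is exactly as costly as publishing the two extreme runs.
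\item With a Poisson number of $\varepsilon_0$-private runs, $\delta=\tanh(\varepsilon_0/2)\exp\{-\varepsilon/(e^{\varepsilon_0}-1)\}$ is valid for every mean and is exact as the mean grows. The bounds of Papernot and Steinke (2022) and Koskela, Redberg, and Wang (2024) become trivial in this limit.
\item With Gaussian noise and $k$ runs, the noise must grow like $\sqrt{2\log k}$, and we identify the constant.
\end{itemize}
We also obtain the exact cost of selecting among $k$ \emph{different} $(\varepsilon_0,\delta_0)$-private mechanisms, each run once. To our knowledge, none of these exact values was previously known beyond the endpoint of pure privacy.

The idea behind Theorem \ref{thm2} comes from Anti\'c and Pei (2026), who study an unrelated question: which verifiable signals a generation passes on to the next. In their model the number of signals is geometric, and each disclosed signal comes with one more stretch of concealed signals. Disclosure therefore multiplies the receiver's odds by a \emph{direct effect} $L$, the signal's likelihood ratio, and an \emph{indirect effect} $r$, the likelihood ratio of a concealed stretch. A signal is worth disclosing when $Lr\ge1$. We treat the two extreme runs as disclosed signals and the other runs as concealed. The comparison of $Lr$ with $1$, made at each extreme, shows that the best test for each value of the winner can be implemented by one common score.

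Our work builds most directly on the privacy analysis of selection. Liu and Talwar (2019) show that a geometric number of $\varepsilon_0$-private runs is $3\varepsilon_0$-private. Papernot and Steinke (2022) extend this to other distributions and to R\'enyi privacy. Koskela, Redberg, and Wang (2024) and Xiang et al.\ (2026) work with privacy profiles and trade-off functions. These papers already factor the likelihood ratio of the winner into its own likelihood ratio and a correction for the losing runs. They bound the correction uniformly, whereas we keep track of how it varies with the winner.\footnote{The three-outcome example that Xiang et al.\ (2026) use to confirm the constant $3$ ranks a low likelihood ratio first and a high one second. It is a precursor of our V-shaped scores.} Cohen and Lyu (2023) show that selection among any number of $\varepsilon_0$-private mechanisms is $(O(\varepsilon_0\log(1/\delta)),\delta)$-private. Section \ref{sec:distinct} gives the exact form of that result.

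A second group of papers changes the algorithm or asks what any algorithm can achieve. Cohen et al.\ (2023) randomize the number of runs in a different way, Wang et al.\ (2023) allow adaptive search, Talwar (2025) proves lower bounds on running time, and Chaturvedi, Henzinger, and Upadhyay (2026) study the related testing problem. We leave the standard algorithm unchanged and compute what it costs.

Finally, our proof of Theorem \ref{thm1} uses the quantile transformation by which Lehmann (1988) compares experiments. Di Tillio, Ottaviani, and S{\o}rensen (2021) use Lehmann's order to study how informative the highest of several draws is. Their ranking of the draws is given, while ours is chosen by an adversary.

\section{Baseline Model}\label{sec:model}
A \emph{base mechanism} maps a dataset to a random output in a measurable space $\mathcal Y$. Let $P$ and $Q$ be its output distributions on two neighboring datasets. An analyst draws a number $K\in\{0,1,2,\dots\}$ independently of the data and runs the mechanism $K$ times independently. She publishes the output that maximizes a measurable \emph{score} $\sigma:\mathcal Y\to\mathbb R$, breaking ties uniformly at random. If $K=0$ she publishes a symbol $\bot$. She does not publish $K$. Let $P^\sigma$ and $Q^\sigma$ be the resulting distributions. Write $\varphi(z)\equiv\mathbb E[z^K]$, and assume that $m\equiv\mathbb E[K]$ is finite.

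For $\lambda\ge0$, let
\[
H_\lambda(P,Q)\equiv\sup_E\{P(E)-\lambda Q(E)\}.
\]
A mechanism is $(\varepsilon,\delta)$-\emph{private} if $H_{e^\varepsilon}\le\delta$ for every ordered pair of neighboring datasets (Dwork et al., 2006). We write $\lambda=e^\varepsilon$ and $z_+=\max\{z,0\}$.

The guarantee of the base mechanism is a continuous, concave, nondecreasing function $g:[0,1]\to[0,1]$ with $g(t)\ge t$. The pair $(P,Q)$ is \emph{admissible} if $P(E)\le g(Q(E))$ for every event $E$. This is $f$-differential privacy with $f=1-g$ (Dong, Roth, and Su, 2022). The object of interest is
\begin{equation}\label{eq:def}
\delta^*(\lambda)\equiv\sup\big\{H_\lambda(P^\sigma,Q^\sigma):\ (P,Q)\text{ admissible},\ \sigma\text{ a score}\big\},\qquad\lambda\ge1 .
\end{equation}

A \emph{reference pair} for $g$ is a pair $(P_0,Q_0)$ on $[0,1]$ with densities $p$ and $q=2-p$ such that (i) $p$ is nondecreasing and (ii) the largest upper interval with $Q_0$-probability $t$ has $P_0$-probability $g(t)$. Its likelihood ratio $L\equiv p/q$ is nondecreasing, so it is admissible by the Neyman--Pearson lemma. We call it \emph{smooth} if $p$ is continuously differentiable with $p'>0$ and $0<p<2$.

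\begin{Lemma}\label{lem:ref}
Every $g$ has a reference pair. Its density $p$ is an $L^1$-limit of densities of smooth reference pairs.
\end{Lemma}
The proof is in Appendix \ref{app:ref}.

\paragraph{Remarks:} Two examples recur. For $(\varepsilon_0,\delta_0)$-privacy with $\varepsilon_0>0$, let $\ell\equiv e^{\varepsilon_0}$, $\theta\equiv\ell/(1+\ell)$, and $\bar\theta\equiv1-\theta$. The reference pair has a constant likelihood ratio on each of four consecutive intervals, whose probabilities are
\begin{equation}\label{eq:four}
P_0:\ \big(0,\ (1-\delta_0)\bar\theta,\ (1-\delta_0)\theta,\ \delta_0\big),\qquad
Q_0:\ \big(\delta_0,\ (1-\delta_0)\theta,\ (1-\delta_0)\bar\theta,\ 0\big).
\end{equation}
For $\mu$-Gaussian privacy, the reference pair is $N(\mu,1)$ and $N(0,1)$ after an increasing change of variable. Our formulas are invariant to that change, so we use the normal densities directly.

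In both examples $(Q_0,P_0)$ is also admissible. The mechanism that outputs $P_0$ or $Q_0$ according to one private bit therefore meets the guarantee, and $\delta^*(e^\varepsilon)$ is the smallest $\delta$ that is valid for all base mechanisms and scores. An asymmetric guarantee is handled by treating each direction separately.

The model covers random search over hyperparameters, since drawing a hyperparameter can be made part of the base mechanism. It also covers scores computed privately from the data, since such a score can be made part of the output.

\section{Main Results}\label{sec:main}
Draw $K$ points independently from $P_0$ or from $Q_0$, and let $\Xmax$ and $\Xmin$ be the largest and the smallest. Let $P^\ext$ and $Q^\ext$ be the two distributions of $(\Xmax,\Xmin)$, with outcome $\bot$ if $K=0$. A Borel set $A\subset\{(x,y):0\le y\le x\le1\}$ is \emph{increasing} if it is closed under raising either coordinate within this triangle. The following tests are increasing.

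\begin{Rule}
A threshold rule is a cutoff $c\in[0,1]$ and a nonincreasing function $\tau:(c,1]\to[0,c]$. It accepts if $K\ge1$, $\Xmax>c$, and $\Xmin>\tau(\Xmax)$.
\end{Rule}

For $y\le x$, write $u\equiv P_0((y,x))$ and $v\equiv Q_0((y,x))$, and define
\begin{equation}\label{eq:G}
G(x,y)\equiv p(x)\,\varphi'(u)-\lambda\,q(x)\,\varphi'(v).
\end{equation}
Here $p(x)\varphi'(u)$ is the $P_0$-density of the event that one run equals $x$ and all others lie between $y$ and $x$.

\begin{Theorem}\label{thm1}
Fix any $g$ and any distribution of $K$ with finite mean.
\begin{enumerate}
\item For every $\lambda\ge1$,
\begin{equation}\label{eq:thm1}
\delta^*(\lambda)=\max_{A\text{ increasing}}\big\{P^\ext(A)-\lambda Q^\ext(A)\big\}=\max_{(c,\tau)}\int_c^1G(x,\tau(x))\,dx .
\end{equation}
The supremum in (\ref{eq:def}) is attained by the reference pair and a score that is nonincreasing on $[0,c]$ and increasing on $(c,1]$.
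\item For every admissible $(P,Q)$, every score $\sigma$, and every $\lambda\ge0$, we have $H_\lambda(P^\sigma,Q^\sigma)\le H_\lambda(P^\ext,Q^\ext)$.
\end{enumerate}
\end{Theorem}
The proof is in Section \ref{sec:proof}. Statement 2 says that $(P^\ext,Q^\ext)$ is a dominating pair in the sense of Zhu, Dong, and Wang (2022). It can therefore stand in for the selection step when that step is composed with other mechanisms. For a fixed number of runs, nothing is lost by using it.

\begin{Corollary}\label{cor1}
If $K=k\ge2$, then $\delta^*(\lambda)=H_\lambda(P^\ext,Q^\ext)$ for every $\lambda\ge1$. In particular, for $k=2$ we have $\delta^*(\lambda)=H_\lambda(P_0\times P_0,\,Q_0\times Q_0)$.
\end{Corollary}
\begin{proof}
Both $P^\ext$ and $Q^\ext$ vary continuously in total variation as $p$ varies in $L^1$. By Lemma \ref{lem:ref} and (\ref{eq:thm1}), we may assume that the reference pair is smooth. The likelihood ratio of $(\Xmax,\Xmin)$ at $(x,y)$ is then $L(x)L(y)(u/v)^{k-2}$. The ratio $u/v$ is the $q$-weighted average of $L$ over $(y,x)$, so it increases in both $x$ and $y$. Hence the optimal test is increasing. When $k=2$, the two extremes are the whole unordered sample.
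\end{proof}

For example, under Gaussian noise the score $|x-c|$ makes the winner of two runs exceed $c$ exactly when $x_1+x_2>2c$. That is the optimal test based on both runs.

The maximization in (\ref{eq:thm1}) is constrained, because $\tau$ must be monotone for a single score to implement it. Our second theorem shows that the constraint does not bind for the distributions below, which we call \emph{standard}. For each of them, $R(z)\equiv\varphi'(z)/\varphi''(z)=\alpha+\beta z$ with $\alpha\ge0$ and $|\beta|\le1$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\hline
Distribution of $K$&$\varphi'(z)$ proportional to&$\alpha$&$\beta$\\
\hline
Fixed, $k\ge2$&$z^{k-1}$&$0$&$\frac1{k-1}$\\
Binomial$(n,\pi)$, $n\ge2$&$(1-\pi+\pi z)^{n-1}$&$\frac{1-\pi}{(n-1)\pi}$&$\frac1{n-1}$\\
Poisson$(m)$&$e^{mz}$&$\frac1m$&$0$\\
Negative binomial$(\eta,\gamma)$, $\eta\ge0$&$(1-(1-\gamma)z)^{-\eta-1}$&$\frac1{(\eta+1)(1-\gamma)}$&$-\frac1{\eta+1}$\\
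\hline
\end{tabular}
\end{center}
The last row is the truncated negative binomial distribution of Papernot and Steinke (2022), with $\gamma\in(0,1)$ and $K\ge1$. It is geometric when $\eta=1$ and logarithmic when $\eta=0$.

\begin{Theorem}\label{thm2}
Fix any $g$ and $\lambda\ge1$. If the distribution of $K$ is standard, then
\begin{equation}\label{eq:thm2}
\delta^*(\lambda)=\int_0^1\max_{0\le y\le x}\Big[p(x)\,\varphi'\big(P_0((y,x))\big)-\lambda\,q(x)\,\varphi'\big(Q_0((y,x))\big)\Big]_+dx .
\end{equation}
For every other distribution with finite mean, the integral is an upper bound on $\delta^*(\lambda)$.
\end{Theorem}

To see the logic, define
\begin{equation}\label{eq:ratios}
r\equiv\frac{R(v)}{R(u)},\qquad
\Gamma\equiv L(x)\frac{\varphi'(u)}{\varphi'(v)},\qquad
\Lambda\equiv L(x)L(y)\frac{\varphi''(u)}{\varphi''(v)}=\Gamma\cdot L(y)\,r .
\end{equation}
Then $\Gamma$ is the likelihood ratio of disclosing a run at $x$ while all other runs are concealed in $(y,x)$. Likewise, $\Lambda$ is the likelihood ratio of disclosing runs at both $x$ and $y$. When $K$ is geometric,
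\[
r=\frac{1-(1-\gamma)v}{1-(1-\gamma)u},\qquad\Gamma=L(x)\,r^2,\qquad\Lambda=L(x)L(y)\,r^3 .
\]
These are instances of the formula in the proof of Theorem 2 of Anti\'c and Pei (2026): $h$ disclosed signals are accompanied by $h+1$ concealed stretches, each contributing a factor $r$. The last equality in (\ref{eq:ratios}) extends their observation to every standard distribution. Disclosing a second run at $y$ multiplies the odds by the direct effect $L(y)$ and the indirect effect $r$.

The proof shows that any winner worth accepting has $L(x)r\ge1$. A larger winner is then stronger evidence, even though it leaves more room for concealed runs. It can therefore be accepted with a lower threshold on the smallest run, which is the monotonicity that we need.

\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound is immediate from (\ref{eq:thm1}). Suppose that $K$ is standard. Replacing $p$ by $\tilde p$ changes $G(x,y)$ by at most
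\[
(1+\lambda)\big(m|p(x)-\tilde p(x)|+2\varphi''(1)\|p-\tilde p\|_1\big).
\]
So both sides of (\ref{eq:thm2}) are continuous in $p$ in the $L^1$ norm, and by Lemma \ref{lem:ref} we may assume that the reference pair is smooth. Then $L'>0$. The ratios in (\ref{eq:ratios}) are well defined for $y<x$, and also for $y=x$ if $\alpha>0$. If $\alpha=0$, then $G(x,x)=0$.

From (\ref{eq:G}),
\begin{equation}\label{eq:dG}
G=q(x)\varphi'(v)(\Gamma-\lambda),\qquad\partial_yG=q(x)q(y)\varphi''(v)(\lambda-\Lambda).
\end{equation}
Since $(\log\varphi')'=1/R$,
\begin{equation}\label{eq:dlog}
\partial_x\log\frac{\varphi'(u)}{\varphi'(v)}=\frac{q(x)}{R(v)}\big(L(x)r-1\big),\qquad
\partial_y\log\frac{\varphi'(u)}{\varphi'(v)}=\frac{q(y)}{R(v)}\big(1-L(y)r\big).
\end{equation}
Since $(\log\varphi'')'=(1-\beta)/R$, the derivatives of $\log(\varphi''(u)/\varphi''(v))$ are those in (\ref{eq:dlog}) multiplied by $1-\beta\ge0$. Finally, because $R$ is affine,
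\begin{equation}\label{eq:cross}
\partial_x\big[L(x)R(v)-R(u)\big]=L'(x)R(v)\ge0,\qquad
\partial_y\big[L(y)R(v)-R(u)\big]=L'(y)R(v)\ge0 .
\end{equation}
Thus $L(x)r\ge1$ remains true when $x$ rises, and $L(y)r<1$ remains true when $y$ falls.

\medskip\noindent\emph{Step 1. If $G(x,y)>0$, then $L(x)r\ge1$.} First, $L(x)>1$. Otherwise $p(x)\le q(x)$ and $u\le v$, which gives $G\le0$. Also $u\le L(x)v$. If $\beta\ge0$, then $R(u)=\alpha+\beta u\le L(x)R(v)$, as claimed. If $\beta<0$, then $\Gamma=L(x)r^{1/|\beta|}$ with $1/|\beta|\ge1$. When $r\ge1$ the claim follows from $L(x)>1$. When $r<1$, we have $L(x)r\ge\Gamma>\lambda\ge1$.

\medskip\noindent\emph{Step 2. If $G(x,y)>0$ and $x'>x$, then $G(x',y)>0$ and $\Lambda(x',y)>\Lambda(x,y)$.} By Step 1 and (\ref{eq:cross}), $Lr\ge1$ holds at the upper endpoint as it moves from $x$ to $x'$. By (\ref{eq:dlog}), both $\varphi'(u)/\varphi'(v)$ and $\varphi''(u)/\varphi''(v)$ weakly increase along the way. Since $L$ strictly increases, so do $\Gamma$ and $\Lambda$.

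\medskip\noindent\emph{Step 3. If $G(x,y_0)>0$ and $\Lambda(x,y_0)>\lambda$, then $G(x,y)<G(x,y_0)$ for all $y\in(y_0,x]$.} Take any $y\in[y_0,x)$ with $G(x,y)>0$. If $L(y)r\ge1$ at $(x,y)$, then $\Lambda\ge\Gamma>\lambda$ there. Otherwise, by (\ref{eq:cross}), $Lr<1$ holds at the lower endpoint throughout $[y_0,y]$. Then $\Lambda(x,\cdot)$ increases on that interval, so $\Lambda(x,y)\ge\Lambda(x,y_0)>\lambda$. In either case (\ref{eq:dG}) gives $\partial_yG(x,y)<0$. The continuous function $G(x,\cdot)$ is therefore strictly decreasing on every subinterval of $[y_0,x]$ on which it is positive. Hence it never returns to the level $G(x,y_0)$.

\medskip\noindent\emph{Step 4. The pointwise maximizers form a threshold rule.} Let $\mathcal X\equiv\{x:\max_{y\le x}G(x,y)>0\}$. If $\mathcal X$ is empty, both sides of (\ref{eq:thm2}) are zero. Otherwise, for $x\in\mathcal X$ let $\tau(x)$ be the smallest maximizer. We claim that $\Lambda(x,\tau(x))\ge\lambda$. If $\tau(x)<x$, this follows from $\partial_yG(x,\tau(x))\le0$. If $\tau(x)=x$, then $\alpha>0$ and $L(x)=\Gamma>\lambda\ge1$, so $\Lambda=L(x)^2>\lambda$.

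Now take $x'>x$. Step 2 gives $G(x',\tau(x))>0$ and $\Lambda(x',\tau(x))>\lambda$. So $x'\in\mathcal X$, and Step 3 gives $\tau(x')\le\tau(x)\le x$. Thus $\mathcal X$ is an upper interval and $\tau$ is nonincreasing. Letting $x$ decrease to $c\equiv\inf\mathcal X$ shows that $\tau\le c$ on $(c,1]$. Therefore $(c,\tau)$ is a threshold rule, and its value in (\ref{eq:thm1}) is the integral in (\ref{eq:thm2}).
\end{proof}

For $(\varepsilon_0,\delta_0)$-private runs, the integral gives a counterpart for selection of the optimal composition theorem of Kairouz, Oh, and Viswanath (2015).

\begin{Corollary}\label{cor2}
Suppose that the guarantee is $(\varepsilon_0,\delta_0)$-privacy and $K=k\ge2$. Then $\delta^*(\lambda)=1-(1-\delta_0)^k(1-d_k(\lambda))$, where
\[
d_k(\lambda)=
\begin{cases}
\tanh(\varepsilon_0/2)\left(\dfrac{\ell-1}{\ell-\lambda^{-1/(k-2)}}\right)^{k-2}&\text{if }1\le\lambda<\ell^{k-2},\\[3mm]
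\big(\theta^k-\lambda\bar\theta^k\big)_+&\text{if }\lambda\ge\ell^{k-2}.
\end{cases}
\]
\end{Corollary}
The proof is in Appendix \ref{app:cor2}.

Our next result describes selection among many runs. For $\varepsilon\ge0$ and $\eta>0$, define
\[
F_\infty(\varepsilon)\equiv\tanh\!\Big(\frac{\varepsilon_0}2\Big)\exp\Big(-\frac{\varepsilon}{\ell-1}\Big),\qquad
F_\eta(\varepsilon)\equiv\tanh\!\Big(\frac{\varepsilon_0}2\Big)\left(\frac{(\ell-e^{\varepsilon/(\eta+2)})_+}{\ell-1}\right)^{\eta+2}.
\]

\begin{Proposition}\label{prop1}
Fix $\varepsilon_0>0$ and $\varepsilon\ge0$.
\begin{enumerate}
\item Suppose that the guarantee is $(\varepsilon_0,0)$-privacy. If $K$ is Poisson with any mean, then $\delta^*(e^\varepsilon)\le F_\infty(\varepsilon)$. If $K$ is negative binomial with $\eta>0$, then $\delta^*(e^\varepsilon)\le F_\eta(\varepsilon)/(1-\gamma^\eta)$.
\item Let $m\to\infty$. Suppose that the guarantee is either $(\varepsilon_0,0)$-privacy or $\mu_m$-Gaussian privacy with $\mu_m\sqrt{2\log m}\to\varepsilon_0$. Then $\delta^*(e^\varepsilon)\to F_\infty(\varepsilon)$ if $K$ is fixed or Poisson, and $\delta^*(e^\varepsilon)\to F_\eta(\varepsilon)$ if $K$ is negative binomial with a fixed $\eta>0$.
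\end{enumerate}
\end{Proposition}
The proof is in Appendix \ref{app:prop1}.

Statement 2 calibrates Gaussian noise. Given a target $(\varepsilon,\delta)$ with $0<\delta<1$, let $\varepsilon_0$ solve $F_\infty(\varepsilon)=\delta$. The solution is unique because $F_\infty(\varepsilon)$ increases strictly from $0$ to $1$ in $\varepsilon_0$. Since $\delta^*$ increases in $\mu$, the least noise that protects the best of $k$ runs has standard deviation $(1+o(1))\sqrt{2\log k}/\varepsilon_0$ per unit of sensitivity.

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}
The proof rests on three lemmas. The first two fix an admissible pair $(P,Q)$, a score $\sigma$, and an event $E\subset\mathcal Y$. We begin by combining the score and the event into one real statistic.

\begin{Lemma}[Signed Score]\label{lem:sign}
There is a statistic $W\in[-1,1]$, computed from one output and independent randomness, that is atomless under $P$ and $Q$ and has the following property. Under either distribution, the probability that the published output lies in $E$ equals the probability that $K\ge1$ and $\max_iW_i+\min_iW_i>0$.
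\end{Lemma}
\begin{proof}
Let $F$ be the distribution function of the score under $(P+Q)/2$, and let $U$ be an independent uniform variable. Set $Z\equiv F(\sigma-)+U\,(F(\sigma)-F(\sigma-))$. Under $(P+Q)/2$, the variable $Z$ is uniform on $(0,1)$ (R\"uschendorf, 2009), so it is atomless under both $P$ and $Q$. Almost surely, distinct runs have distinct values of $Z$, a higher score gives a higher $Z$, and runs with equal scores are ordered by their $U$. We may therefore take the published run to be the one with the largest $Z$.

Let $W=Z$ if the output lies in $E$, and $W=-Z$ otherwise. The published output lies in $E$ exactly when the $W_i$ of largest absolute value is positive. This is the event $\max_iW_i+\min_iW_i>0$.
\end{proof}

The event in Lemma \ref{lem:sign} is increasing in every $W_i$. This allows us to replace the base mechanism by the reference pair.

\begin{Lemma}[Replacement]\label{lem:replace}
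There is an increasing set $A$ such that $P^\sigma(E)\le P^\ext(A)$ and $Q^\sigma(E)=Q^\ext(A)$.
\end{Lemma}
\begin{proof}
Admissibility extends to randomized tests $\psi:\mathcal Y\to[0,1]$, because Jensen's inequality gives
\[
\mathbb E_P[\psi]=\int_0^1P(\psi>t)\,dt\le\int_0^1g\big(Q(\psi>t)\big)\,dt\le g\big(\mathbb E_Q[\psi]\big).
\]
In particular, $P(W\ge w)\le g(Q(W\ge w))$ for every $w$. Define
\[
T(x)\equiv\max\big\{w\in[-1,1]:\ Q(W<w)\le Q_0([0,x])\big\}.
\]
The maximum exists because $W$ is atomless, and $T$ is nondecreasing. For $w\in[-1,1]$, the set $\{T\ge w\}$ equals $\{x:Q_0([0,x])\ge Q(W<w)\}$. This is the largest upper interval with $Q_0$-probability $Q(W\ge w)$. Hence
\[
Q_0(T\ge w)=Q(W\ge w),\qquad P_0(T\ge w)=g\big(Q(W\ge w)\big)\ge P(W\ge w).
\]
So $T$ under $Q_0$ has the distribution of $W$ under $Q$, while $T$ under $P_0$ stochastically dominates $W$ under $P$. Let $A\equiv\{(x,y):y\le x,\ T(x)+T(y)>0\}$, which is increasing. Couple the runs one by one and apply Lemma \ref{lem:sign}. The two claims follow because $\max_iT(X_i)=T(\Xmax)$ and $\min_iT(X_i)=T(\Xmin)$.
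\end{proof}

The third lemma goes in the opposite direction.

\begin{Lemma}[Implementation]\label{lem:impl}
Every increasing set agrees with a threshold rule almost surely under $P^\ext$ and $Q^\ext$. For every threshold rule $(c,\tau)$ there is a score, nonincreasing on $[0,c]$ and increasing on $(c,1]$, under which, almost surely, the winner exceeds $c$ if and only if the rule accepts.
\end{Lemma}
\begin{proof}
Given an increasing $A$, let $c\equiv\inf\{x:(x,x)\in A\}$, with $c=1$ if the set is empty. Every $(x,y)\in A$ has $(x,x)\in A$ and hence $x\ge c$. For $x>c$, let $\tau(x)\equiv\inf\{y:(x,y)\in A\}$. This function is nonincreasing. It is at most $c$, since $(y,y)\in A$, and hence $(x,y)\in A$, whenever $c<y<x$. The set $A$ and the rule $(c,\tau)$ can differ only where $\Xmax=c$, or where $\Xmax>c$ and $\Xmin=\tau(\Xmax)$. Both events are null: the second requires $K\ge2$, in which case the extremes have a joint density.

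Given $(c,\tau)$, define
\[
\sigma(x)\equiv x\quad\text{for }x>c,\qquad\sigma(y)\equiv\inf\{x\in(c,1]:\tau(x)<y\}\quad\text{for }y\le c,
\]
with $\inf\emptyset=1$. This score has the stated shape. If all runs exceed $c$, the winner exceeds $c$ and the rule accepts. If none does, neither happens. Otherwise the best scores on the two sides of $c$ are $\Xmax$ and $\sigma(\Xmin)$, which differ almost surely. If $\Xmax>\sigma(\Xmin)$, the winner exceeds $c$ and $\tau(\Xmax)<\Xmin$. If $\Xmax<\sigma(\Xmin)$, the winner is at most $c$ and $\tau(\Xmax)\ge\Xmin$.
\end{proof}

We can now prove Theorem \ref{thm1}.

\paragraph{Upper Bounds:} Lemma \ref{lem:replace} gives $P^\sigma(E)-\lambda Q^\sigma(E)\le P^\ext(A)-\lambda Q^\ext(A)$ for every $\lambda\ge0$. Adding $\bot$ to both $E$ and $A$ adds $(1-\lambda)\Pr(K=0)$ to both sides. This proves Statement 2. When $\lambda\ge1$ the added term is not positive, so $\delta^*(\lambda)$ is at most the supremum over increasing sets.

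\paragraph{Attainment:} By Lemma \ref{lem:impl}, that supremum equals the supremum over threshold rules, and the reference pair achieves the value of each rule with a score of the stated shape. Conditioning on which run is the largest, a rule accepts with $P_0$-probability
\[
\sum_{k\ge1}\Pr(K=k)\int_c^1k\,p(x)\,P_0\big((\tau(x),x)\big)^{k-1}dx=\int_c^1p(x)\,\varphi'\big(P_0((\tau(x),x))\big)\,dx,
\]
and likewise under $Q_0$. Its value is therefore $\int_c^1G(x,\tau(x))\,dx$.

Finally, take a maximizing sequence $(c_n,\tau_n)$ and set $\tau_n=c_n$ on $[0,c_n]$. By Helly's selection theorem, a subsequence satisfies $c_n\to c$ and $\tau_n\to\tau$ pointwise, where $\tau$ is nonincreasing and at most $c$. Since $m<\infty$, the function $G$ is bounded and is continuous in $y$. Dominated convergence shows that $(c,\tau)$ attains the supremum.\qed

\section{Discussion}
Section \ref{sec:compare} compares our formulas with earlier bounds and attacks. Section \ref{sec:distinct} considers candidates that are different mechanisms, and Section \ref{sec:compute} explains how to evaluate $\delta^*$ when $K$ is not standard.

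\subsection{Comparison to existing bounds}\label{sec:compare}
Let $C$ be the supremum of $\varphi'(u)/\varphi'(v)$ over all intervals $(y,x)$. Then $G\le m\,(p(x)-\lambda q(x)/C)_+$, so (\ref{eq:thm2}) gives $\delta^*(\lambda)\le m\,H_{\lambda/C}(P_0,Q_0)$. This is the form of the bounds in Koskela, Redberg, and Wang (2024). It gives every winner the largest possible weight $m$ together with the largest possible indirect effect. The loss can be unbounded, as two examples with $(\varepsilon_0,0)$-private runs show. Write $\delta_M(\varepsilon)\equiv H_{e^\varepsilon}(P_0,Q_0)$.

First, let $K$ be geometric, which is the algorithm of Liu and Talwar (2019). For large $m$, the best bound in Theorem 5.2 of Koskela, Redberg, and Wang (2024) is $m\,\delta_M(\varepsilon-2\varepsilon_0)$. It grows linearly in $m$ at every $\varepsilon<3\varepsilon_0$. Proposition \ref{prop1} gives instead
\[
\delta^*(e^\varepsilon)\le\frac m{m-1}\cdot\frac{(e^{\varepsilon_0}-e^{\varepsilon/3})_+^3}{(e^{\varepsilon_0}-1)^2(e^{\varepsilon_0}+1)},
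\]
and the second factor is the exact limit. The $3\varepsilon_0$ guarantee is the point at which this curve reaches zero.

Second, let $K$ be Poisson. Corollary 5.8 of the same paper evaluates $m\,\delta_M$ at an argument no larger than $\varepsilon-m\tanh(\varepsilon_0/2)$, so it requires $\varepsilon$ to grow linearly in $m$. The R\'enyi parameter in the Poisson theorem of Papernot and Steinke (2022) grows at least logarithmically in $m$. Proposition \ref{prop1} shows that, for $\delta\le\tanh(\varepsilon_0/2)$,
\[
\varepsilon=(e^{\varepsilon_0}-1)\log\frac{\tanh(\varepsilon_0/2)}{\delta}
\]
suffices for all $m$, and that no smaller value does. The bound of Cohen and Lyu (2023) is also free of $m$, but it is stated only up to a constant factor.

Our results also suggest why an audit can fall far short of the true cost. Consider the Gaussian limit in Proposition \ref{prop1} with geometric $K$. A score that increases in $x$ publishes $\Xmax$, and one that decreases in $x$ publishes $\Xmin$. In the coordinates of Appendix \ref{app:prop1}, the limiting likelihood ratios of these statistics are $\ell\,(1+s)^2/(1+\ell s)^2$ and $\ell^{-1}(1+t)^2/(1+t/\ell)^2$. Both lie in $[1/\ell,\ell]$. An audit that uses a monotone score thus sees no loss beyond $\varepsilon_0$ in the limit, although the true curve stays positive up to $3\varepsilon_0$.

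\subsection{Extension to distinct candidates}\label{sec:distinct}
In a grid search, the analyst runs $k$ different mechanisms once each, independently, and publishes the index and output of the best. This is the one-shot selection of Cohen and Lyu (2023). For $\lambda\ge1$, define $V_0(\lambda)\equiv0$ and
\[
V_k(\lambda)\equiv
\begin{cases}
\theta\,V_{k-1}(\lambda/\ell)&\text{if }\lambda\ge\ell,\\
\theta-\lambda\bar\theta&\text{if }\lambda<\ell\text{ and }k=1,\\
\theta^2-\lambda\bar\theta^2+\theta\bar\theta\,V_{k-2}(\lambda)&\text{if }\lambda<\ell\text{ and }k\ge2.
\end{cases}
\]

\begin{Proposition}\label{prop2}
The smallest $\delta$ such that selection among any $k$ mechanisms, each $(\varepsilon_0,\delta_0)$-private, is $(\varepsilon,\delta)$-private for every score equals $1-(1-\delta_0)^k(1-V_k(e^\varepsilon))$.
\end{Proposition}
The proof is in Appendix \ref{app:prop2}.

Write $\lambda=\ell^j\lambda_0$ with $j$ an integer and $\lambda_0\in[1,\ell)$. As $k\to\infty$, $V_k(\lambda)$ increases to $\theta^j(\theta^2-\lambda_0\bar\theta^2)/(1-\theta\bar\theta)$. Hence, for $\delta_0=0$ and $\delta\to0$, the best guarantee that holds for every $k$ is
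\[
\varepsilon=(1+o(1))\,\frac{\varepsilon_0\log(1/\delta)}{\log(1+e^{-\varepsilon_0})}.
\]
Distinct candidates can leak strictly more than repeated runs of one mechanism. For instance, $V_3(1)=(1+\theta\bar\theta)\tanh(\varepsilon_0/2)$, whereas $d_3(1)=\tanh(\varepsilon_0/2)$.

\subsection{Computation under other distributions}\label{sec:compute}
For any $K$ with $\varphi''(1)<\infty$, the maximum in (\ref{eq:thm1}) can be approximated on a grid of mesh $1/n$. Restrict $c$ and the values of $\tau$ to the grid, and hold $\tau$ constant on each cell. The integral of $G$ over a cell is a combination of four values of $\varphi$. Dynamic programming over the cell and the current value of $\tau$ then finds the best restricted rule in $O(n^2)$ operations.

Its value is within $(2m+8\lambda\varphi''(1))/n$ of $\delta^*(\lambda)$. To see this, take an optimal rule and round $c$ up, which costs at most $2m/n$ because $G\le2m$. On each cell, replace $\tau$ by its value at the right endpoint, rounded down. This moves $\tau$ by at most $2/n$ in $L^1$, and $G$ is $4\lambda\varphi''(1)$-Lipschitz in $y$.

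\section{Conclusion}
We have computed the worst-case privacy cost of publishing the best of several runs. The cost is determined by the two most extreme runs, and the score that attains it favors strong evidence in both directions. For standard distributions of the number of runs, comparing the direct and indirect effects of disclosing a run reduces the cost to a single integral.

Three questions remain outside our results. First, we take the worst case over scores, as a general privacy guarantee must. A particular score, such as validation accuracy, may leak much less. The worst score also depends on $\varepsilon$. So although $(P^\ext,Q^\ext)$ gives valid bounds on R\'enyi divergences and on repeated selections, we do not claim that those bounds are optimal.

Second, we publish one run and choose candidates non-adaptively. We do not treat publishing several top runs or adaptive search, and Proposition \ref{prop2} covers distinct candidates only under $(\varepsilon_0,\delta_0)$-privacy.

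Third, Step 1 in the proof of Theorem \ref{thm2} uses $\beta\ge-1$, which excludes negative binomial distributions with $-1<\eta<0$. For these, Theorem \ref{thm1} is still exact, but we have shown only that the integral in (\ref{eq:thm2}) is an upper bound.

\appendix
\section{Omitted Proofs}
\subsection{Proof of Lemma \ref{lem:ref}}\label{app:ref}
Consider the curve formed by the segment from $(0,0)$ to $(0,g(0))$ followed by the graph of $g$. For $z\in[0,1]$, let $(B(z),A(z))$ be its unique point with $A(z)+B(z)=2z$. Both functions are nondecreasing and $2$-Lipschitz, and $A$ is concave because $g$ is. Let $p(x)$ be a one-sided derivative of $A$ at $1-x$, and let $q=2-p$. Then $p$ is nondecreasing, $P_0([x,1])=A(1-x)$, and $Q_0([x,1])=B(1-x)$. This is a reference pair.

For the approximation, take the Kantorovich polynomials
\[
\hat p_n(x)\equiv(n+1)\sum_{i=0}^n\binom ni x^i(1-x)^{n-i}\int_{i/(n+1)}^{(i+1)/(n+1)}p(z)\,dz .
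\]
They are nondecreasing, take values in $[0,2]$, integrate to $1$, and converge to $p$ in $L^1$ (Lorentz, 1953). The densities $p_n(x)\equiv(1-\frac1n)\hat p_n(x)+\frac1n(x+\frac12)$ also converge to $p$. Each defines a smooth reference pair for the function $g_n$ traced by its upper intervals.

\subsection{Proof of Corollary \ref{cor2}}\label{app:cor2}
By Corollary \ref{cor1}, $\delta^*(\lambda)=H_\lambda(P^\ext,Q^\ext)$. The extremes reveal whether any run falls in an outer interval of (\ref{eq:four}). A run falls in the top interval with probability $1-(1-\delta_0)^k$ under $P_0$ and never under $Q_0$. No run falls in the bottom interval under $P_0$. On the event that all runs fall in the middle intervals, the two measures are $(1-\delta_0)^k$ times their counterparts for $\delta_0=0$. It therefore suffices to show that $\delta^*=d_k$ when $\delta_0=0$.

There are now a low interval with $L=1/\ell$ and a high interval with $L=\ell$. We evaluate (\ref{eq:thm2}). If $x$ is low, then $G\le0$. If $x$ is high, let $a\in[0,\bar\theta]$ be the $Q_0$-mass of high points below $x$, so that $q(x)\,dx=da$. For high $y$, we have $G=q(x)k(\ell^k-\lambda)v^{k-1}$, whose positive part is largest at the bottom of the high interval. So we may assume that $(y,x)$ contains all high points below $x$, together with low points of $Q_0$-mass $b\in[0,\theta]$. Then
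\[
G/q(x)=k\big[\ell(\ell a+b/\ell)^{k-1}-\lambda(a+b)^{k-1}\big].
\]
Its derivative in $b$ has the sign of $\big((\ell a+b/\ell)/(a+b)\big)^{k-2}-\lambda$. This expression is nonincreasing in $b$ and equals $\ell^{k-2}-\lambda$ at $b=0$.

If $\lambda\ge\ell^{k-2}$, then $b=0$ is optimal, and the integral is $(\ell^k-\lambda)_+\bar\theta^k=(\theta^k-\lambda\bar\theta^k)_+$.

Otherwise $k\ge3$ and $\rho\equiv\lambda^{1/(k-2)}\in[1,\ell)$. The optimum solves $\ell a+b/\ell=\rho(a+b)$, which gives $b=a\ell(\ell-\rho)/(\ell\rho-1)\le a\ell\le\theta$. At this point $a+b=a(\ell^2-1)/(\ell\rho-1)$ and $G/q(x)=k\lambda(\ell\rho-1)(a+b)^{k-1}$. Integrating over $a\in[0,1/(1+\ell)]$ yields
\[
\lambda\,\frac{(\ell^2-1)^{k-1}}{(\ell\rho-1)^{k-2}(1+\ell)^k}=\frac{\ell-1}{\ell+1}\left(\frac{\ell-1}{\ell-1/\rho}\right)^{k-2}.
\]
Since $(\ell-1)/(\ell+1)=\tanh(\varepsilon_0/2)$, this is $d_k(\lambda)$.

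\subsection{Proof of Proposition \ref{prop1}}\label{app:prop1}
Let $\omega(z)=e^{-z}$ if $\eta=\infty$, and $\omega(z)=(1+z/\eta)^{-\eta}$ otherwise. On $(0,\infty)^2$, consider the probability densities
\[
\tilde p(s,t)\equiv\omega''(\ell s+t/\ell),\qquad\tilde q(s,t)\equiv\omega''(s+t).
\]
Define
\[
I\equiv\int_0^\infty\sup_{t\ge0}\big[-\ell\,\omega'(\ell s+t/\ell)+\lambda\,\omega'(s+t)\big]_+ds .
\]
The bracket equals $\int_t^\infty(\tilde p-\lambda\tilde q)(s,t')\,dt'$. We first show that $I=H_\lambda(\tilde p,\tilde q)=F_\eta(\varepsilon)$.

If $\eta=\infty$, then $\tilde p>\lambda\tilde q$ exactly when $t/\ell>s+\varepsilon/(\ell-1)$. At the boundary the bracket equals $(\ell-1)e^{-(\ell+1)s-\varepsilon/(\ell-1)}$, which integrates to $F_\infty(\varepsilon)$.

If $\eta<\infty$, divide $s$ and $t$ by $\eta$, so that $\omega(z)$ becomes $(1+z)^{-\eta}$. Let $\rho\equiv\lambda^{1/(\eta+2)}$ and $a\equiv1+\ell s+t/\ell$. Then $\tilde p>\lambda\tilde q$ exactly when $(1+s+t)/a>\rho$. This ratio increases in $t$ from a value of at most $1$ to the limit $\ell$. If $\rho\ge\ell$, then $I=H_\lambda(\tilde p,\tilde q)=0$. Otherwise, at the boundary,
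\[
a=\frac{(\ell-1)(1+(\ell+1)s)}{\ell-\rho},
\]
and the bracket equals $\eta(\ell-\rho)a^{-\eta-1}$. Its integral is $(\ell-\rho)^{\eta+2}(\ell-1)^{-\eta-1}/(\ell+1)=F_\eta(\varepsilon)$.

In both cases the set $\{\tilde p>\lambda\tilde q\}$ is either empty or of the form $\{t>t_0+t_1s\}$ with $t_1>0$.

\paragraph{Statement 1:} In (\ref{eq:thm2}) only high points $x$ contribute. Let $s$ be the $Q_0$-mass above $x$ and $t$ the $Q_0$-mass below $y$. The corresponding $P_0$-masses are $\ell s$ and at least $t/\ell$. Hence
\[
G\le q(x)\big[\ell\,\varphi'(1-\ell s-t/\ell)-\lambda\,\varphi'(1-s-t)\big].
\]
In the Poisson case, $\varphi'(1-z)=me^{-mz}$. In the negative binomial case, with $\kappa\equiv(1-\gamma)/\gamma$,
\[
\varphi'(1-z)=\frac{\eta\kappa\,(1+\kappa z)^{-\eta-1}}{1-\gamma^\eta}.
\]
Rescale $s$ and $t$ and enlarge their ranges to $[0,\infty)$. This bounds $\delta^*$ by $I$ and by $I/(1-\gamma^\eta)$, respectively.

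\paragraph{Statement 2:} Let $s$ be $m$ times the $Q_0$-mass above $x=\Xmax$, and let $t$ be $m$ times the $Q_0$-mass below $y=\Xmin$. Define $\hat s$ and $\hat t$ in the same way from $P_0$. The pair $(s,t)$ determines $(x,y)$. On the event $K\ge2$, its densities under $P_0$ and $Q_0$ are
\[
L(x)L(y)\,m^{-2}\varphi''\big(1-(\hat s+\hat t)/m\big)\qquad\text{and}\qquad m^{-2}\varphi''\big(1-(s+t)/m\big).
\]
For each of the three distributions of $K$, direct calculation gives $m^{-2}\varphi''(1-z/m)\to\omega''(z)$ locally uniformly in $z$.

Fix $s,t>0$. We claim that $L(x)\to\ell$, $L(y)\to1/\ell$, $\hat s\to\ell s$, and $\hat t\to t/\ell$. Under pure privacy these are equalities for large $m$. Under Gaussian privacy, $x\sim\sqrt{2\log m}$, $y\sim-\sqrt{2\log m}$, and $L(x)=\exp(\mu_mx-\mu_m^2/2)$, which gives the first two limits. Each normal tail probability is asymptotic to the density divided by the distance to the mean. Hence $\hat s/s\sim L(x)$ and $\hat t/t\sim L(y)$, which gives the other two.

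The two densities therefore converge pointwise to $\tilde p$ and $\tilde q$. By Scheff\'e's lemma, the distributions converge in total variation. Statement 2 of Theorem \ref{thm1} then gives $\limsup\delta^*\le H_\lambda(\tilde p,\tilde q)$. The set $\{t>t_0+t_1s\}$ is increasing in $(\Xmax,\Xmin)$, so Statement 1 of that theorem gives $\liminf\delta^*\ge H_\lambda(\tilde p,\tilde q)$.

\subsection{Proof of Proposition \ref{prop2}}\label{app:prop2}
We use the following result of Kairouz, Oh, and Viswanath (2015); see also Murtagh and Vadhan (2016). If $H_\ell(P,Q)\le\delta_0$ and $H_\ell(Q,P)\le\delta_0$, then a single Markov kernel maps the two four-point distributions in (\ref{eq:four}) to $P$ and $Q$.

Apply this result to each candidate. Condition on the randomness of the kernels and of the tie-breaking, which is the same under both datasets. Since $P(E)-\lambda Q(E)$ is an average over this randomness, we may assume that each candidate's output and rank are deterministic functions of its symbol. With probability $(1-\delta_0)^k$ under either dataset, all symbols are middle ones. They are then independent bits, each high with probability $\theta$ under $P$ and $\bar\theta$ under $Q$.

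A \emph{decision list} (Rivest, 1987) on no bits is a constant verdict. On $n\ge1$ bits, it reads one bit, stops with a verdict on one of its values, and otherwise follows a decision list on the remaining bits. Constants are special cases. Every test of the winner is a decision list on the $k$ bits. To see this, go down the ranking of the $2k$ possible outputs. At a candidate's first output, read its bit and stop if that output occurred. On reaching any candidate's second output, we know that it occurred and wins.

Conversely, every decision list can be implemented. Give the stopping value at step $i$ the score $k+1-i$, give the last candidate's other value the score $1/2$, and give all remaining values the score $0$.

Let $U_n(a,b)$ be the maximum of $aP(E)-bQ(E)$ over decision lists on $n$ bits. The outer symbols contribute at most $1-(1-\delta_0)^k$. They contribute exactly that if they receive the top score and the test accepts the one that only $P$ produces. The worst case is therefore $1-(1-\delta_0)^k+(1-\delta_0)^kU_k(1,\lambda)$. It remains to show that $U_k(1,\lambda)=V_k(\lambda)$.

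We have $U_0(a,b)=(a-b)_+$. Stopping on the low or on the high value gives
\[
U_n(a,b)=\max\big\{(a\bar\theta-b\theta)_++U_{n-1}(a\theta,b\bar\theta),\ \ (a\theta-b\bar\theta)_++U_{n-1}(a\bar\theta,b\theta)\big\}.
\]
Let $O_n(a,b)\equiv U_n(a,b)-(a-b)_+$. The first entry in the maximum exceeds the second by
\[
O_{n-1}(a\theta,b\bar\theta)-O_{n-1}(a\bar\theta,b\theta).
\]
Flipping all bits and verdicts shows that $O_n$ is symmetric. Hence
\[
O_n(a,b)=\min\{a,b\}\;U_n\big(1,\max\{a,b\}/\min\{a,b\}\big),
\]
where $U_n(1,\cdot)$ is nonnegative and nonincreasing.

Suppose that $b\ge a$. The pairs $(a\theta,b\bar\theta)$ and $(a\bar\theta,b\theta)$ have the same product. The second has the weakly smaller minimum, and therefore the weakly larger ratio of maximum to minimum. So stopping on the low value is optimal. By symmetry, stopping on the high value is optimal when $a\ge b$.

For $\lambda\ge1$ it follows that $U_n(1,\lambda)=U_{n-1}(\theta,\lambda\bar\theta)$. If $\lambda\ge\ell$, this equals $\theta\,U_{n-1}(1,\lambda/\ell)$. If $\lambda<\ell$, then $\theta>\lambda\bar\theta$. The value is then $\theta-\lambda\bar\theta$ for $n=1$. For $n\ge2$ the next step stops on the high value, which gives $\theta^2-\lambda\bar\theta^2+\theta\bar\theta\,U_{n-2}(1,\lambda)$. This is the recursion that defines $V_n$.

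\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Abadi, M., A. Chu, I. Goodfellow, H. B. McMahan, I. Mironov, K. Talwar, and L. Zhang (2016): ``Deep Learning with Differential Privacy,'' \emph{ACM CCS}.

Anti\'c, N. and H. Pei (2026): ``Selective Disclosure in Overlapping Generations,'' arXiv:2602.09406.

Chaturvedi, A., M. Henzinger, and J. Upadhyay (2026): ``Near-Optimal Generalized Private Testing,'' arXiv:2605.21601.

Cohen, E. and X. Lyu (2023): ``The Target-Charging Technique for Privacy Analysis across Interactive Computations,'' \emph{NeurIPS}; arXiv:2302.11044.

Cohen, E., X. Lyu, J. Nelson, T. Sarl\'os, and U. Stemmer (2023): ``Generalized Private Selection and Testing with High Confidence,'' \emph{ITCS}; arXiv:2211.12063.

Di Tillio, A., M. Ottaviani, and P. N. S{\o}rensen (2021): ``Strategic Sample Selection,'' \emph{Econometrica}, 89, 911--953.

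Dong, J., A. Roth, and W. J. Su (2022): ``Gaussian Differential Privacy,'' \emph{Journal of the Royal Statistical Society, Series B}, 84, 3--37.

Dwork, C., K. Kenthapadi, F. McSherry, I. Mironov, and M. Naor (2006): ``Our Data, Ourselves: Privacy via Distributed Noise Generation,'' \emph{EUROCRYPT}.

Hod, S. and R. Canetti (2024): ``Differentially Private Release of Israel's National Registry of Live Births,'' arXiv preprint.

Kairouz, P., S. Oh, and P. Viswanath (2015): ``The Composition Theorem for Differential Privacy,'' \emph{ICML}.

Koskela, A., R. Redberg, and Y.-X. Wang (2024): ``Privacy Profiles for Private Selection,'' \emph{ICML}; result numbers refer to arXiv:2402.06701.

Lehmann, E. L. (1988): ``Comparing Location Experiments,'' \emph{Annals of Statistics}, 16, 521--533.

Liu, J. and K. Talwar (2019): ``Private Selection from Private Candidates,'' \emph{STOC}; arXiv:1811.07971.

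Lorentz, G. G. (1953): \emph{Bernstein Polynomials}, University of Toronto Press.

Murtagh, J. and S. Vadhan (2016): ``The Complexity of Computing the Optimal Composition of Differential Privacy,'' \emph{TCC}.

Papernot, N. and T. Steinke (2022): ``Hyperparameter Tuning with Renyi Differential Privacy,'' \emph{ICLR}; arXiv:2110.03620.

Rivest, R. L. (1987): ``Learning Decision Lists,'' \emph{Machine Learning}, 2, 229--246.

R\"uschendorf, L. (2009): ``On the Distributional Transform, Sklar's Theorem, and the Empirical Copula Process,'' \emph{Journal of Statistical Planning and Inference}, 139, 3921--3927.

Talwar, K. (2025): ``Privacy-Computation Trade-Offs in Private Repetition and Metaselection,'' \emph{FORC}; arXiv:2410.19012.

Wang, H., S. Gao, H. Zhang, W. J. Su, and M. Shen (2023): ``DP-HyPO: An Adaptive Private Hyperparameter Optimization Framework,'' \emph{NeurIPS}; arXiv:2306.05734.

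Xiang, Z., T. Wang, C.-L. Wang, and D. Wang (2026): ``Revisiting Differentially Private Hyper-parameter Tuning,'' \emph{NDSS}; arXiv:2402.13087.

Zhu, Y., J. Dong, and Y.-X. Wang (2022): ``Optimal Accounting of Differential Privacy via Characteristic Function,'' \emph{AISTATS}.

\endgroup
\end{document}
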